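\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{const}[prop]{Construction}

\def\on{\operatorname}
\def\Q{\mathbb{Q}}
\def\Conf{\on{Conf}}
\def\Aut{\on{Aut}}
\def\Loc{\on{Loc}}
\def\rto{\dashrightarrow}
\def\ul{\underline}
\def\z{\mathbf{z}}

\title{Birational 2-Segal objects and algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify 2-Segal objects in irreducible complex varieties up to birational equivalence. Every one of them is a family of configuration spaces for actions of algebraic groups, and a cyclic structure amounts to a central element of the group. It follows that the associated surface invariants are spaces of twisted decorated local systems, which is a converse to the construction of Fock and Goncharov. We also obtain all birational solutions of the pentagon equation, in every dimension.
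\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{2-Segal objects and flips}

Think of the $n$-simplices of a simplicial object $X$ as states of a polygon with vertices $0,\ldots,n$. The \emph{2-Segal condition} of \cite{DKHSS,GKT} says that, for every diagonal $\{i,j\}$, the map
\begin{equation}\label{eq:2Segal}
X_n\to X_{\{i,\ldots,j\}}\times_{X_{\{i,j\}}}X_{\{0,\ldots,i,j,\ldots,n\}}
\end{equation}
is an equivalence. Stern \cite{Stern} proved that, in an $\infty$-category with small limits, 2-Segal simplicial objects are equivalent to algebras in spans, and 2-Segal cyclic objects are equivalent to Calabi-Yau algebras in spans. The latter give invariants of marked surfaces, with actions of mapping class groups \cite{DKTS}. To know which algebras and field theories exist in spans, one therefore has to know which 2-Segal objects exist. We answer this question for algebraic varieties, at the generic point.

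Let $k$ be an uncountable algebraically closed field of characteristic zero. Following \cite[Chapter 3]{DKHSS}, a \emph{birational 2-Segal object} consists of irreducible varieties $X_n$, $n\geq 1$, and dominant rational face maps, such that the maps \eqref{eq:2Segal} are birational. No degeneracies are required. In practice such an object is given by variables attached to the edges and triangles of a triangulation, together with a birational rule for flipping a diagonal which satisfies the pentagon relation. The best known rule is Ptolemy's:
\[
x_{02}x_{13}=x_{01}x_{23}+x_{12}x_{03}.
\]

Dyckerhoff and Kapranov observed that if an algebraic group $G$ acts on a variety $Y$, generically freely on $Y\times Y$, then the quotients $Y^{n+1}/G$ form a birational 2-Segal object. Ptolemy's rule comes from $SL_2$ acting on the plane. One may also treat the first and last vertices differently. Given dominant equivariant rational maps $Y\rto Y_-$ and $Y\rto Y_+$, we set
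\[
X_n=(Y_-\times Y^{n-1}\times Y_+)/G.
\]
Although the definition of a 2-Segal object involves no group, our first theorem says that there are no other examples. A \emph{constant} of $X$ is a rational function of an edge which takes the same value on all edges and diagonals of every polygon. Constants are only parameters: by Proposition \ref{prop:constants}, one can always enlarge the ground field so that there are none besides the scalars.

\begin{theorem}\label{thm:A}
The construction above gives a bijection on isomorphism classes
\[
\left\lbrace\substack{\text{Birational 2-Segal objects}\\ \text{without constants}}\right\rbrace\cong
\left\lbrace\substack{\text{Birational data }(G,Y,Y_-,Y_+)\text{ with }G\\ \text{generically free on }Y_-\times Y_+}\right\rbrace.
\]
\end{theorem}

The precise statement is Theorem \ref{thm:main}. The main step of the proof is Proposition \ref{prop:adjacent}. By the 2-Segal condition, two triangles on opposite sides of an edge are independent and determine their quadrilateral. We show that the same is forced for two triangles on the \emph{same} side of an edge. This allows us to attach coordinates to single vertices, and $G$ appears as the group of coordinate changes.

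\subsection*{Rotations, surfaces, and local systems}

In many cyclic examples, such as shear coordinates, small polygons have automorphisms, so that $X_n$ is a stack for small $n$. To cover these, we introduce birational 2-Segal objects of \emph{level} $r$, which are defined only on polygons with at least $r$ vertices. The objects above are those of level $2$.

\begin{theorem}\label{thm:B}
For every $r\geq 2$ there is a bijection on isomorphism classes
\[
\left\lbrace\substack{\text{Cyclic birational 2-Segal objects}\\ \text{of level }r\text{ without constants}}\right\rbrace\cong
\left\lbrace\substack{\text{Birational data }(G,Y,c)\text{ with }c\in G\text{ central}\\ \text{and }G\text{ generically free on }Y^r}\right\rbrace.
\]
Here $X_n=Y^{n+1}/G$, and the rotation is $[y_0,\ldots,y_n]\mapsto[y_1,\ldots,y_n,cy_0]$.
\end{theorem}

This is proved as Theorem \ref{thm:cyclic}. The stacks $[Y^{n+1}/G]$ form the \v{C}ech nerve of $[Y/G]\to BG$. Cyclic \v{C}ech nerves appear in \cite{Stern} as one family of examples, connected with the higher Teichm\"uller theory of Fock and Goncharov \cite{FG}. Theorem \ref{thm:B} says that, birationally, they are the only family. In particular, the mapping class group actions produced by a cyclically symmetric birational flip are always actions on spaces of local systems (Proposition \ref{prop:surfaces}).

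\subsection*{Examples and consequences}

\begin{itemize}
\item Let $G$ be semisimple. The $\mathcal{A}$-spaces of \cite{FG} come from $Y=G/U$, of level $2$, and $c$ is their twisting element $s_G$. The $\mathcal{X}$-spaces come from the flag variety of an adjoint group, of level $3$. Theorem \ref{thm:B} shows that central twists are the only possible ones.
\item Theorem \ref{thm:A} applies to every algebra in spans for which the $X_n$ are varieties. Theorem \ref{thm:B} applies to every Calabi-Yau algebra in spans for which, for large $n$, the $X_n$ are integral algebraic stacks of finite type with trivial generic stabilizer (Construction \ref{const:spans}).
\item When $X_1$ is a point, a flip is a solution of the pentagon equation $s_{23}s_{13}s_{12}=s_{12}s_{23}$. Corollary \ref{cor:pentagon} gives a formula for every birational solution on every irreducible variety, with no non-degeneracy hypothesis.
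\item Dyckerhoff \cite{Dy} asks for additional symmetries on higher Segal objects which would give invariants of manifolds of dimension greater than two. For birational 3-Segal objects, cyclic symmetry already forces $X$ to be a configuration object, and so to carry actions of the full symmetric groups (Corollary \ref{cor:3Segal}).
\end{itemize}

The closest earlier results concern the pentagon equation, that is, the case without edge variables. Kashaev and Sergeev \cite{KS} and Kashaev and Reshetikhin \cite{KR} construct solutions from groups. Baaj and Skandalis \cite{BS} show that non-degenerate measurable solutions come from matched pairs of locally compact groups, and finite bijective solutions are described in \cite{COVV}. For birational solutions, the only classification we know of is that of quadrirational maps of $\mathbb{P}^1\times\mathbb{P}^1$ in \cite{EKT}.

Two ideas in the proof have well-known models. Lemma \ref{lem:Markov} is an algebraic form of Ryll-Nardzewski's theorem on spreadable sequences \cite{RN}, and is a special case of the theory of indiscernibles in stable theories. The construction of $G$ follows the pattern of Weil's group chunks \cite{Weil} and the binding groups of Zilber and Hrushovski (see \cite{Poizat}).

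The scope of our results is limited by their hypotheses. They concern generic points only. They say nothing about positive characteristic, or about 2-Segal objects with many components, such as the Waldhausen S-construction.

\section{The ingredients: fields, polygons, and configurations}

We collect here the language and the standard facts used later, and construct the examples. Varieties are reduced and irreducible. Algebraic groups may be disconnected and need not be affine.

\subsection{Fields and generic points}

\begin{defn}
Let $K\subset E_1,E_2$ be subfields of a field. We write $E_1E_2$ for the compositum, and $E_1\perp_K E_2$ if $E_1$ and $E_2$ are linearly disjoint over $K$. We write
\[
E=E_1\boxtimes_K E_2
\]
if $E_1\perp_KE_2$ and $E=E_1E_2$. This is the birational form of a pullback square.
\end{defn}

Fix an algebraically closed field $\Omega$ of infinite transcendence degree over $k$. Points of varieties are $\Omega$-points unless we say otherwise. A point is \emph{generic} if it is generic over $k$, and \emph{generic over} $u,g,\ldots$ if it is generic over the field generated by $k$ and these data. We use the following facts, for which see \cite[Chapters II and III]{Lang}.

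\begin{enumerate}
\item[(F1)] If $K\subset E_1'\subset E_1$, then $E_1\perp_KE_2$ if and only if $E_1'\perp_KE_2$ and $E_1\perp_{E_1'}E_1'E_2$. In particular, $\boxtimes$-squares can be pasted.
\item[(F2)] If $E_1\perp_KE_2$, then $E_1\cap E_2=K$, and an element algebraic over both $E_1$ and $E_2$ is algebraic over $K$. The extensions $E_1/K$ and $E_1E_2/E_2$ have the same transcendence degree and, if finite, the same degree.
\item[(F3)] If $K\subset\Omega$ is finitely generated over $k$, the fixed field of $\Aut(\Omega/K)$ is $K$. A polynomial ideal, or a rational map, has a smallest field of definition containing $k$. An automorphism over $k$ fixes the ideal or map if and only if it fixes this field pointwise.
\end{enumerate}

\subsection{Group actions}

We need two classical theorems.

\begin{enumerate}
\item[(G1)] (Weil--Hrushovski; \cite[Theorem 4.13]{Poizat}.) Suppose a group is the quotient of a constructible set by a constructible equivalence relation, and has constructible multiplication, all defined over $k$. Then it is constructibly isomorphic over $k$ to $G(\Omega)$, for an algebraic group $G$ over $k$.
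\item[(G2)] (Regularization; \cite{Weil}, and \cite{Zaitsev} for disconnected groups.) A variety with a rational action of an algebraic group is equivariantly birational to a variety with a regular action.
\end{enumerate}

A \emph{$G$-variety} is a variety with a regular action. The action is \emph{generically free} if a generic point has trivial stabilizer.

\begin{lem}\label{lem:torsor}
Let $W'\rto W$ be a dominant equivariant rational map of $G$-varieties, with $G$ generically free on $W$.
\begin{enumerate}
\item Two generic points of $W$ at which all functions in $k(W)^G$ agree lie in the same orbit.
\item $k(W')=k(W)\boxtimes_{k(W)^G}k(W')^G$.
\item If $k(W)^G\subset E\subset k(W')^G$ and $E\,k(W)=k(W')$, then $E=k(W')^G$.
\end{enumerate}
\end{lem}

\begin{proof}
A dense open substack of $[W/G]$ is a variety. Hence a dense invariant open subset of $W$ is a $G$-torsor over a variety with function field $k(W)^G$, which gives (1). The same holds for $W'$, and an equivariant map of torsors is a pullback, which gives (2). In (3), part (2) and (F1) give $k(W')^G\perp_Ek(W')$, and we apply (F2).
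\end{proof}

\subsection{Birational 2-Segal objects}

Fix $r\geq 2$, and write $\ul{m}=\{1,\ldots,m\}$.

\begin{defn}
A \emph{birational object} $X$ of \emph{level} $r$ is a functor $F$ from finite linearly ordered sets with at least $r$ elements, and order-preserving injections, to finitely generated field extensions of $k$. We write $X(S)$ for a variety with function field $F(S)$, and $X_n=X(\{0,\ldots,n\})$. A \emph{cyclic structure} on $X$ is an extension of $F$ to cyclically ordered sets with at least $r$ elements and injections preserving the cyclic order.
\end{defn}

We regard the fields $F(S)$, for finite $S\subset\Q$, as subfields of their filtered colimit. Unions are written by juxtaposition, so that $Axy=A\cup\{x,y\}$. The \emph{inner gaps} of a finite set $A\subset\Q$ are the open intervals between consecutive elements. The \emph{outer gap} is the complement of $[\min A,\max A]$. The gaps thus correspond to the sides of the polygon $A$.

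\begin{defn}\label{defn:Segal}
A birational object of level $r$ is \emph{2-Segal} if
\begin{equation}\label{eq:ear}
F(Axy)=F(Ax)\boxtimes_{F(A)}F(Ay)
\end{equation}
whenever $|A|\geq r$ and the points $x$ and $y$ lie in different gaps of $A$.
\end{defn}

\begin{lem}\label{lem:paste}
Let $X$ be 2-Segal, let $|A|\geq r$, and let $Z,Z'$ be finite subsets of $\Q\setminus A$ such that no gap of $A$ meets both. Then
\begin{equation}\label{eq:paste}
F(AZZ')=F(AZ)\boxtimes_{F(A)}F(AZ').
\end{equation}
For $r=2$, Definition \ref{defn:Segal} is equivalent to the case $|A|=2$ of \eqref{eq:paste}, which is the birational form of \eqref{eq:2Segal}.
\end{lem}

\begin{proof}
Add the points of $Z$ and $Z'$ one at a time. This gives a grid of squares of the form \eqref{eq:ear}, which we paste.

For the converse, let $e\subset A$ be the pair of neighbors of $x$ in the polygon $Axy$. Cutting along $e$ gives $F(Axy)=F(ex)\boxtimes_{F(e)}F(Ay)$ and $F(Ax)=F(ex)\boxtimes_{F(e)}F(A)$. Now \eqref{eq:ear} follows from (F1).
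\end{proof}

\subsection{Three sources of examples}

\begin{const}[Algebras in spans]\label{const:spans}
By \cite{Stern}, an algebra in spans of stacks over $k$ is a 2-Segal simplicial stack $\mathcal{X}$, and a Calabi-Yau algebra is a 2-Segal cyclic stack. Suppose that, for $n\geq r-1$, the $\mathcal{X}_n$ are integral algebraic stacks of finite type with trivial generic stabilizer. The face maps are split by degeneracies, so they are dominant, and the function fields form a birational object of level $r$.

The argument of Lemma \ref{lem:paste} shows that $\mathcal{X}(Axy)=\mathcal{X}(Ax)\times_{\mathcal{X}(A)}\mathcal{X}(Ay)$ for $x$ and $y$ in different gaps. Restricting to affine open subschemes of the three factors gives \eqref{eq:ear}. So the birational object is 2-Segal, and it is cyclic if $\mathcal{X}$ is.
\end{const}

\begin{const}[Pentagon maps]\label{const:pentagon}
Let $V$ be a variety, and let $s$ be a birational automorphism of $V\times V$ with $s_{23}s_{13}s_{12}=s_{12}s_{23}$. To a triangulation of a polygon $S$ we attach the product of one copy of $V$ for each triangle. To the flip in a quadrilateral $i<j<l<m$ we attach
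\[
s:(v_{ijl},v_{ilm})\mapsto(v_{ijm},v_{jlm}).
\]
Disjoint flips commute, and the equation for $s$ is the relation among the five flips in a pentagon. Since the 2-skeleton of the associahedron is connected and simply connected, the function fields of all these products are canonically identified with one field $F(S)$. For $|S|=2$ we have $F(S)=k$.

For $T\subset S$, a triangulation of $S$ containing the sides of $T$ gives an embedding $F(T)\to F(S)$. Any two such triangulations are connected by flips which keep those sides, so the embedding is well defined and functorial. The result is 2-Segal of level $2$, with $X_1$ a point and $X_2=V$.
\end{const}

\begin{const}[Configurations]\label{const:conf}
A \emph{datum of level $r$} consists of an algebraic group $G$, three $G$-varieties $Y,Y_-,Y_+$, and dominant equivariant rational maps $Y\rto Y_\pm$, written $y\mapsto y_\pm$. Setting
\[
W(S)=Y_-\times Y^{S\setminus\{\min S,\max S\}}\times Y_+,
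\]
we require $G$ to be generically free on $W(\ul r)$. An isomorphism of data is an isomorphism of groups together with compatible equivariant birational maps.

For $T\subset S$, define $W(S)\rto W(T)$ by forgetting coordinates, and applying $y\mapsto y_-$ or $y\mapsto y_+$ to a coordinate which becomes first or last. The fields
\[
F(S)=k(W(S))^G
\]
form a birational object of level $r$, which we denote by $\Conf(G,Y,Y_\pm)$. When $Y_-=Y=Y_+$ we write $\Conf(G,Y)$.
\end{const}

\begin{lem}\label{lem:confSegal}
The object $\Conf(G,Y,Y_\pm)$ is 2-Segal.
\end{lem}

\begin{proof}
Put $P(S)=k(W(S))$. If $x$ and $y$ lie in different gaps of $A$, one of them lies in an inner gap and only contributes a factor $Y$. Hence $P(Axy)=P(Ax)\boxtimes_{P(A)}P(Ay)$. By Lemma \ref{lem:torsor}(2), $P(Ax)=P(A)\boxtimes_{F(A)}F(Ax)$, and likewise for $y$. Pasting gives $F(Ax)\perp_{F(A)}P(Ay)$, and so $F(Ax)\perp_{F(A)}F(Ay)$. Moreover $F(Ax)F(Ay)P(A)=P(Axy)$, so Lemma \ref{lem:torsor}(3) gives $F(Ax)F(Ay)=F(Axy)$.
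\end{proof}

\section{Birational algebras in spans}

In this section $X$ is a birational 2-Segal object of level $r$, with function fields $F(S)$.

\subsection{Chains of fields}

\begin{lem}\label{lem:Markov}
Let $I$ be a linearly ordered set with no first or last element. For $t\in I$, let $L_t=k(\lambda_t)$ be a subfield of a field $N$, where the $\lambda_t$ are finite tuples of the same length. Suppose that
\begin{enumerate}
\item[(i)] the pairs $(\lambda_s,\lambda_t)$, for $s<t$, all satisfy the same polynomial relations over $k$;
\item[(ii)] $L_{s_1}\cdots L_{s_m}\perp_{L_{s_m}}L_{s_m}L_t$ whenever $s_1<\cdots<s_m<t$.
\end{enumerate}
Then the fields $L_t$ are jointly linearly disjoint over $C=\bigcap_tL_t$. Each $L_t$ is a regular extension of $C$, and the isomorphisms $L_s\to L_t$ sending $\lambda_s$ to $\lambda_t$ fix $C$ pointwise.
\end{lem}

\begin{proof}
Let $\mathfrak{p}_s\subset L_s[\xi]$ be the ideal of relations of $\lambda_t$ over $L_s$, for $t>s$. By (i) it does not depend on $t$. Put $J_s=\mathfrak{p}_sN[\xi]$.

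Let $s<s'<t$. By (ii), the ideal of relations of $\lambda_t$ over $L_sL_{s'}$ is generated by $\mathfrak{p}_{s'}$. It contains $\mathfrak{p}_s$, so $J_s\subset J_{s'}$. By (i), the isomorphism $L_s\to L_{s'}$ carries $\mathfrak{p}_s$ to $\mathfrak{p}_{s'}$. Thus, for each $d$, the polynomials of degree at most $d$ in $J_s$ and in $J_{s'}$ form $N$-vector spaces of the same finite dimension. So all $J_s$ are equal to one ideal $J$.

Let $C'$ be the field of definition of $J$. It is contained in every $L_s$. By (ii), the ideal of relations of $\lambda_t$ over $L_{s_1}\cdots L_{s_m}$ is generated by $\mathfrak{p}_{s_m}$, and hence by $J\cap C'[\xi]$. This says that $L_t\perp_{C'}L_{s_1}\cdots L_{s_m}$. Joint linear disjointness follows by induction, and $C'=C$ by (F2).

All $\lambda_t$ have the same ideal $J\cap C[\xi]$ over $C$, so the isomorphisms $L_s\to L_t$ fix $C$. Therefore $L_t\otimes_CL_t\cong L_s\otimes_CL_t$ is a domain, and $C$ is algebraically closed in $L_t$. In characteristic zero, this is regularity.
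\end{proof}

\subsection{Adjacent vertices}

\begin{prop}\label{prop:adjacent}
Let $|A|\geq r$, and let $x\neq y$ lie in the same inner gap of $A$. Then
\[
F(Axy)=F(Ax)\boxtimes_{F(A)}F(Ay),
\]
and $F(Ax)$ is a regular extension of $F(A)$.
\end{prop}

\begin{proof}
Let $I=(a,b)$ be the gap. For $x,y\in I$, write $L_x=F(Ax)$ and $Q_{xy}=F(Axy)$. Choose generators of the $L_x$ which correspond under the order isomorphisms $Ax\cong Ay$. Hypothesis (i) of Lemma \ref{lem:Markov} holds by functoriality, and (ii) holds by Lemma \ref{lem:paste} applied to the set $As_m$. So the $L_x$ are jointly linearly disjoint, and regular, over
\[
C(A,I)=\bigcap_{x\in I}L_x.
\]
We must show that $Q_{xy}=L_xL_y$ and that $C(A,I)=F(A)$.

\emph{Step 1.} Let $\nu(A,I)$ be the transcendence degree of $Q_{xy}$ over $L_xL_y$. We claim that it does not depend on $(A,I)$. Let $p$ lie in the outer gap of $A$. By Lemma \ref{lem:paste},
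\[
F(Apxy)=F(Ap)\boxtimes_{F(A)}Q_{xy},\qquad F(Apx)F(Apy)=F(Ap)L_xL_y.
\]
So $\nu(Ap,I)=\nu(A,I)$, by (F1) and (F2). Now $\nu(A,I)$ depends only on the numbers of points of $A$ to the left and to the right of $I$, and we have shown that either number can be increased. This proves the claim. Call the common value $\nu$.

\emph{Step 2.} Let $w<x<y$ lie in $I$. By \eqref{eq:ear},
\begin{equation}\label{eq:P}
P:=F(Awxy)=Q_{wx}\boxtimes_{L_x}Q_{xy}.
\end{equation}
Consider the tower
\[
Q_{wx}L_y\subset Q_{wx}Q_{wy}\subset P.
\]
By \eqref{eq:P} and (F1), $P=Q_{wx}L_y\boxtimes_{L_xL_y}Q_{xy}$. So $P$ has transcendence degree $\nu$ over the first field of the tower. Over the second field it has transcendence degree $\nu(Aw,(w,b))$, which is also $\nu$. Hence $Q_{wy}$ is algebraic over $Q_{wx}L_y$. The mirror image of this argument, using the pair $(Ay,(a,y))$, shows that $Q_{wy}$ is algebraic over $L_wQ_{xy}$.

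Applying (F1) twice to \eqref{eq:P} gives
\[
Q_{wx}L_y\perp_{L_wL_xL_y}L_wQ_{xy}.
\]
By (F2), $Q_{wy}$ is therefore algebraic over $L_wL_xL_y$. This holds for every $x$ between $w$ and $y$. For two such points $x\neq x'$, joint linear disjointness gives
\[
L_wL_xL_y\perp_{L_wL_y}L_wL_{x'}L_y.
\]
By (F2) again, $Q_{wy}$ is algebraic over $L_wL_y$.

\emph{Step 3.} The extensions $Q_{xy}/L_xL_y$ are finitely generated, so we now know that they are finite, for all $(A,I)$. Repeat Steps 1 and 2 with the degree in place of the transcendence degree. Both steps remain valid by (F2), with `algebraic over' replaced by `contained in'. We conclude that $Q_{wy}=L_wL_y$ for all $w<y$ in $I$.

\emph{Step 4.} Fix $y\in I$. By Step 3 and joint linear disjointness,
\[
C(Ay,(a,y))=\bigcap_{a<x<y}L_xL_y=L_y=F(Ay).
\]
Choose $p>\max A$. The pairs $(Ap,I)$ and $(Ay,(a,y))$ have the same numbers of points on each side of the gap, so $C(Ap,I)=F(Ap)$. For $x\in I$ we obtain
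\[
F(A)\subset C(A,I)\subset C(Ap,I)\cap L_x=F(Ap)\cap F(Ax)=F(A),
\]
where the last equality follows from \eqref{eq:ear} and (F2).
\end{proof}

\begin{cor}\label{cor:strong}
Let $|A|\geq r$, and let $Z,Z'$ be disjoint finite subsets of $\Q\setminus A$. Then \eqref{eq:paste} holds as soon as $Z$ avoids the outer gap of $A$. If $X$ is cyclic, it holds with no condition on $Z$.
\end{cor}

\begin{proof}
Form the grid from the proof of Lemma \ref{lem:paste}. In each square the new point of $Z$ lies in an inner gap, so Definition \ref{defn:Segal} or Proposition \ref{prop:adjacent} applies. If $X$ is cyclic, any given gap becomes an inner gap after a rotation.
\end{proof}

In particular, if $Z$ is non-empty and avoids the outer gap, then $F(AZ)$ is generated by the fields $F(Az)$, $z\in Z$, and these are jointly linearly disjoint over $F(A)$.

\subsection{Constants and framings}

\begin{defn}
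The \emph{field of constants} of $X$ is $B=\bigcap_AF(A)$, where $A$ runs over the $r$-element subsets of $\Q$. We say that $X$ is \emph{without constants} if $B=k$. We say that $S$ lies \emph{inside} $A$ if it is contained in the first inner gap of $A$.
\end{defn}

Configuration objects are without constants, since $k(Y^A)\cap k(Y^{A'})=k$ for disjoint $A$ and $A'$.

\begin{prop}\label{prop:constants}
All structure maps of $F$, including the cyclic ones if $X$ is cyclic, fix $B$ pointwise. Each $F(S)$ is regular over $B$, and $F(S)\perp_BF(A)$ whenever $S$ lies inside an $r$-element set $A$. Consequently, the fields $F(S)\otimes_B\overline{B}$ form a birational 2-Segal object without constants over the algebraic closure $\overline{B}$.
\end{prop}

\begin{proof}
Every countable linear order embeds in $\Q$. So we can choose $r$-element sets $A_t\subset\Q$, for $t\in\Q$, such that $A_t$ lies inside $A_s$ whenever $s<t$. The earlier sets then lie in the outer gap of $A_s$, and the later ones in an inner gap. By Lemma \ref{lem:paste}, Lemma \ref{lem:Markov} applies to the fields $F(A_t)$. Let $C$ be their intersection.

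For an $r$-element set $A$, let $C_A$ be the image of $C$ under the canonical isomorphism $F(A_t)\cong F(A)$. If an $r$-element set $A'$ lies inside $A$, the pair $(A,A')$ is order isomorphic to $(A_s,A_t)$. So the canonical isomorphism $F(A)\cong F(A')$ fixes $C_A=C_{A'}$ pointwise, and $F(A)\perp_{C_A}F(A')$. Any two $r$-element sets lie inside a third. Hence all $C_A$ equal $C$, so that $C=B$, and all order-preserving injections induce the identity on $B$.

A cyclic injection whose source has at least $2r$ elements is order-preserving on some $r$-element subset, so it fixes $B$ as well. Every cyclic injection is the restriction of one of these.

Given $S$, choose an $r$-element subset $T$ containing $\min S$ and $\max S$. Then $F(T)$ is regular over $B$, and $F(S)$ is regular over $F(T)$ by Proposition \ref{prop:adjacent}. If $S$ lies inside $A$, then $F(T)\perp_BF(A)$, and $F(S)\perp_{F(T)}F(AT)$ by Lemma \ref{lem:paste}. So $F(S)\perp_BF(A)$ by (F1). Regularity shows that all these relations survive base change to $\overline{B}$, which gives the last claim.
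\end{proof}

For the rest of this section we assume that $X$ is without constants.

\begin{defn}
A \emph{framing} of $X$ is a variety $Y$ together with embeddings $F(S)\subset k(Y^S)$, natural for order-preserving injections, such that
\begin{equation}\label{eq:framing}
k(Y^S)=k(Y^T)\boxtimes_{F(T)}F(S)
\end{equation}
for every $T\subset S$ with $|T|\geq r$ which contains $\min S$ and $\max S$. The framing is \emph{full} if \eqref{eq:framing} holds for every $T\subset S$ with $|T|\geq r$. We write $\pi:Y^S\rto X(S)$ for the corresponding dominant maps.
\end{defn}

By Lemma \ref{lem:torsor}(2) and pasting, the quotient maps $Y^S\rto W(S)\rto X(S)$ form a framing of $\Conf(G,Y,Y_\pm)$. We call it the \emph{standard framing}.

\begin{prop}\label{prop:framing}
The object $X$ has a framing. If $X$ is cyclic, it has a full framing.
\end{prop}

\begin{proof}
Fix an $r$-element set $A$, put $K=F(A)$, and consider sets $S$ inside $A$. By Proposition \ref{prop:adjacent}, the fields $F(Az)$, for $z$ inside $A$, are copies of the function field of one geometrically integral $K$-variety $Y$. By Corollary \ref{cor:strong}, $F(AS)=K(Y^S)$, naturally in $S$. By Proposition \ref{prop:constants}, the subfield $KF(S)$ is the function field of the base change $X(S)_K$.

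Let $T\subset S$ be as in the definition of a framing, or of a full framing if $X$ is cyclic. Corollary \ref{cor:strong} gives $F(AS)=F(AT)\boxtimes_{F(T)}F(S)$, and hence
\[
K(Y^S)=K(Y^T)\boxtimes_{KF(T)}KF(S)
\]
by (F1). So the base change $X_K$ has a framing of the required kind.

Finally, $X$ is given by countably many varieties and rational maps. It is therefore the base change of a birational 2-Segal object without constants over a countable algebraically closed field $k_0\subset k$. Nothing so far has used the uncountability of the ground field. So this object acquires a framing over a finitely generated extension $K_0$ of $k_0$. Since $k$ is uncountable, $K_0$ embeds in $k$ over $k_0$. Base change along this embedding gives a framing of $X$.
\end{proof}

\subsection{The group}

For $u\in Y^r$ and a tuple $\z$ of points of $Y$, we write
\[
u*\z=(u_1,\z,u_2,\ldots,u_r).
\]
Maps of $Y$ are applied to tuples coordinatewise.

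\begin{lem}\label{lem:transport}
Let $(Y,\pi)$ and $(Y',\pi')$ be framings of $X$, and let $u\in Y^r$ and $u'\in (Y')^r$ be generic points with $\pi(u)=\pi'(u')$. There is a unique birational map $g=g_{u,u'}:Y_\Omega\rto Y'_\Omega$ such that $\pi(u*z)=\pi'(u'*gz)$ for $z$ generic over $u,u',g$. It is defined over $k(u,u')$. For tuples $\z$ generic over $u,u'$ we have
\[
\pi(u*\z)=\pi'(u'*g\z),
\]
and $\pi(\z)=\pi'(g\z)$ if $\z$ has length at least $r$.
\end{lem}

\begin{proof}
Put $e=\pi(u)$. Let $X_e$ be the fiber over $e$ of the face map $X(\ul{r+1})\rto X(\ul r)$ which omits the second vertex. It is geometrically integral by Proposition \ref{prop:adjacent}. By \eqref{eq:framing}, $z\mapsto\pi(u*z)$ is a birational map $\varphi_u:Y\rto X_e$ over $k(u)$. Define $\varphi_{u'}$ in the same way. The condition on $g$ then reads $g=\varphi_{u'}^{-1}\varphi_u$.

If $\z$ is generic over $u,u'$, so is $g\z$. By Corollary \ref{cor:strong}, $\pi(u*\z)$ is a rational function of its faces $\pi(u*z_i)$, and $\pi'(u'*g\z)$ is the same function of the $\pi'(u'*gz_i)$. This gives the displayed equality. The last one follows by taking a face.
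\end{proof}

Now fix a framing $(Y,\pi)$, chosen to be full if $X$ is cyclic.

\begin{defn}
Let $\Gamma$ be the group of birational automorphisms $g$ of $Y_\Omega$ such that $\pi\circ g=\pi$ on $Y^S$ for all $S$.
\end{defn}

By Lemma \ref{lem:transport}, all the maps $g_{u,u'}$ lie in $\Gamma$. Conversely, if $g\in\Gamma$ and $u$ is generic over $g$, the uniqueness in that lemma gives
\begin{equation}\label{eq:bounded}
g=g_{u,gu}.
\end{equation}

\begin{prop}\label{prop:group}
There is an algebraic group $G$ over $k$ with $\Gamma=G(\Omega)$. After a birational change of $Y$, the action of $\Gamma$ comes from a regular action of $G$.
\end{prop}

\begin{proof}
For arbitrary $u,u'\in Y^r$, let $R_{u,u'}\subset Y\times Y$ be the set of pairs $(z,z')$ such that $\pi$ is defined at $u*z$ and at $u'*z'$, and takes the same value at both. This is a constructible family of relations, defined over $k$.

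Suppose that, for $z$ generic over $u,u'$, there is a unique $z'$ with $(z,z')\in R_{u,u'}$, and that $z$ is in turn the only point related to $z'$. Then $k(u,u',z)=k(u,u',z')$ by (F3). So $z\mapsto z'$ is a birational automorphism of $Y_\Omega$, and we say that $(u,u')$ \emph{represents} it.

If $u$ and $u'$ are generic with $\pi(u)=\pi(u')$, then $(u,u')$ represents $g_{u,u'}$. Indeed, $\pi(u*z)$ has transcendence degree $\dim Y$ over $k(u,u')$. Any preimage of it under $\varphi_u$ or $\varphi_{u'}$ is therefore generic over $u,u'$, and hence unique. By \eqref{eq:bounded}, every element of $\Gamma$ is represented by some pair.

The condition that a constructible property holds at a generic point of $Y^m$ is constructible in the parameters. By Corollary \ref{cor:strong}, a birational automorphism lies in $\Gamma$ as soon as it preserves $\pi$ on $Y^{r+1}$. Hence the pairs which represent an element of $\Gamma$ form a constructible set. For the same reason, equality and composition of the represented maps are constructible relations. By (G1), $\Gamma=G(\Omega)$ for an algebraic group $G$ over $k$.

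This identification commutes with $\Aut(\Omega/k)$. So $gz\in k(g,z)$ for $z$ generic over $g$, by (F3), and $G$ acts rationally on $Y$. We apply (G2). The resulting regular action agrees with the given one for $g$ generic in a component of $G$. It therefore agrees for all $g$, since each is a product of two such elements.
\end{proof}

\begin{const}[The two ends]\label{const:ends}
Let $p\in Y$ be generic. The rational maps $\pi(p,-):Y^n\rto X_n$, for $n\geq r-1$, are defined over $k(p)$. Their fields of definition generate a subfield $k(p_-)\subset k(p)$. This defines a variety $Y_-$ and a dominant rational map $p\mapsto p_-$. Any two generic points $p,p'$ are conjugate under $\Aut(\Omega/k)$, so (F3) gives
\begin{equation}\label{eq:separate}
p_-=p'_-\quad\Longleftrightarrow\quad\pi(p,-)=\pi(p',-)\text{ for all }n.
\end{equation}
We define $Y_+$ and $p\mapsto p_+$ in the same way from the maps $\pi(-,p)$.

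If $p$ is generic over $g\in G(\Omega)$, then $\pi(gp,-)=\pi(p,-)\circ g^{-1}$ is defined over $k(g,p_-)$. Hence $(gp)_-\in k(g,p_-)$, and the action of $G$ descends to a rational action on $Y_-$. The same holds for $Y_+$. By (G2) we may take $Y_\pm$ to be $G$-varieties.

Define $W(S)$ as in Construction \ref{const:conf}. For generic $(p,\z,q)$, (F2) gives
\[
\pi(p,\z,q)\in k(p_-,\z,q)\cap k(p,\z,q_+)=k(p_-,\z,q_+).
\]
Together with the definition of $\Gamma$, this shows that
\begin{equation}\label{eq:inclusion}
F(S)\subset k(W(S))^G,
\end{equation}
naturally in $S$.

If the framing is full, then $Y_-=Y=Y_+$. Indeed, for generic $(p,\z)\in Y^{r+1}$, \eqref{eq:framing} gives $k(p,\z)=k(\z,\pi(p,\z))\subset k(p_-,\z)$, so that $k(p)=k(p_-)$. The other end is treated in the same way.
\end{const}

\subsection{Orbits and invariants}

\begin{prop}\label{prop:invariants}
Suppose that $r=2$ or that the framing is full. Then $G$ is generically free on $W(\ul r)$, and \eqref{eq:inclusion} is an equality for all $S$.
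\end{prop}

\begin{proof}
Write $\bar u$ for the image in $W(\ul r)$ of a generic point $u\in Y^r$.

Suppose that $g\in G(\Omega)$ fixes $\bar u$, and let $z$ be generic over $u,g$. The images of $u*z$ and $u*gz$ in $W(\ul{r+1})$ are generic points in the same orbit. By \eqref{eq:inclusion}, $\varphi_u(z)=\varphi_u(gz)$. So $gz=z$, and $g=1$. This proves generic freeness.

Next let $u,u'$ be generic with $\pi(u)=\pi(u')$, and put $g=g_{u,u'}$. We claim that $g\bar u=\bar u'$. Taking faces in Lemma \ref{lem:transport} gives
\[
\pi(u_1,\z)=\pi(u_1',g\z),\qquad\pi(\z,u_i)=\pi(g\z,u_i')\quad(2\leq i\leq r).
\]
Since $u$ need not be generic over $g$, we translate. Choose $h$ in the identity component of $G$, generic over $u,u',g$. Then $u$ is generic over $hg$, and $u'$ is generic over $h$. For $\z$ generic over all these data,
\[
\pi(hgu_1,hg\z)=\pi(u_1,\z)=\pi(u_1',g\z)=\pi(hu_1',hg\z).
\]
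The points $hgu_1$ and $hu_1'$ are generic, so \eqref{eq:separate} gives $hg\,(u_1)_-=h\,(u_1')_-$. Therefore $g\,(u_1)_-=(u_1')_-$. In the same way $g\,(u_i)_+=(u_i')_+$ for $i\geq 2$. If $r=2$, these equalities are the claim. If the framing is full, they are the claim because $Y_\pm=Y$.

Now let $f\in k(W(\ul r))^G$, and let $\sigma\in\Aut(\Omega/k(\pi(u)))$. The claim applies to $u'=\sigma u$, and shows that $\sigma$ fixes $f(\bar u)$. By (F3), $f\in F(\ul r)$. So \eqref{eq:inclusion} is an equality when $|S|=r$.

For general $S$, choose an $r$-element subset $T$ containing $\min S$ and $\max S$, and put $E=k(W(T))F(S)\subset k(W(S))$. We have $k(W(S))\perp_{k(W(T))}k(Y^T)$, and $E\,k(Y^T)=k(Y^S)$ by \eqref{eq:framing}. So $k(W(S))\perp_Ek(Y^S)$ by (F1), and $E=k(W(S))$ by (F2). Lemma \ref{lem:torsor}(3) now gives $F(S)=k(W(S))^G$.
\end{proof}

\begin{prop}\label{prop:unique}
For the standard framing of $\Conf(G,Y,Y_\pm)$, the group $\Gamma$ is $G(\Omega)$, and Construction \ref{const:ends} returns the given quotients $Y_\pm$. Two data with isomorphic configuration objects are isomorphic.
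\end{prop}

\begin{proof}
The action on $Y$ is faithful, by generic freeness, so $G(\Omega)\subset\Gamma$. By \eqref{eq:bounded}, any element of $\Gamma$ has the form $g_{u,u'}$. By Lemma \ref{lem:torsor}(1), $\bar u'=g\bar u$ for some $g\in G(\Omega)$. Then $\pi(u*z)=\pi(u'*gz)$, so $g_{u,u'}=g$.

By (F3), the subfield $k(p_-)\subset k(p)$ is characterized by \eqref{eq:separate}. So it suffices to check \eqref{eq:separate} for the given $Y_-$. The forward implication is clear. For the converse, let $\z\in Y^r$ be generic over $p,p'$. The images of $(p,\z)$ and $(p',\z)$ in $W(\ul{r+1})$ differ by some $g\in G(\Omega)$. This $g$ fixes the image of $\z$ in $W(\ul r)$, so $g=1$ and $p_-=p'_-$. The same argument applies to $Y_+$.

Suppose now that two data give framings $(Y,\pi)$ and $(Y',\pi')$ of the same object. Everything is defined over a countable algebraically closed field $k_0\subset k$. Apply Lemma \ref{lem:transport} with $k_0\subset k$ in place of $k\subset\Omega$. It gives a birational map $\psi:Y\rto Y'$ over $k$ with $\pi'\circ\psi=\pi$. By the first part of the proof, $\psi$ identifies the quotients $Y_\pm$ and $Y'_\pm$, and conjugates $G(\Omega)$ onto $G'(\Omega)$. This group isomorphism commutes with $\Aut(\Omega/k)$. By (F3) it is birational on each component, and hence is an isomorphism of algebraic groups.
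\end{proof}

Combining Lemma \ref{lem:confSegal} with Propositions \ref{prop:framing}, \ref{prop:group}, \ref{prop:invariants} and \ref{prop:unique}, we obtain the classification.

\begin{thm}\label{thm:main}
Let $X$ be a birational 2-Segal object of level $r$ without constants.
\begin{enumerate}
\item If $r=2$, then $X\cong\Conf(G,Y,Y_\pm)$ for a datum of level $2$.
\item If $X$ admits a cyclic structure, then the underlying birational object is isomorphic to $\Conf(G,Y)$, for a $G$-variety $Y$ with $G$ generically free on $Y^r$.
\end{enumerate}
In both cases the datum is unique up to isomorphism. Conversely, every datum defines a birational 2-Segal object without constants.
\end{thm}

\subsection{The pentagon equation}

Let $G$ be a connected algebraic group with closed subgroups $G_\pm$ such that
\[
G_-\cap G_+=1,\qquad\dim G_-+\dim G_+=\dim G.
\]
Let $Y$ be a $G$-variety with equivariant rational maps $y\mapsto y_\pm\in G/G_\pm$. The maps $G_\mp\to G/G_\pm$ are open immersions. So there are rational maps $\alpha:Y\rto G_+$ and $\beta:Y\rto G_-$ with $y_-=\alpha(y)G_-$ and $y_+=\beta(y)G_+$.

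\begin{cor}\label{cor:pentagon}
For all such data, the formula
\[
s(x,y)=\bigl(\beta(y)x,\ \alpha(\beta(y)x)^{-1}y\bigr)
\]
defines a birational solution of the pentagon equation on $Y$. Every birational solution on a variety $V$ takes this form after a birational identification of $V$ with some $Y$.
\end{cor}

\begin{proof}
By Construction \ref{const:pentagon}, a solution gives a birational 2-Segal object of level $2$ with $X_1$ a point, and hence without constants. Conversely, the flip of such an object is a solution. By Theorem \ref{thm:main}, these objects come from the data for which $Y_-\times Y_+$ has a dense free orbit. Choose a $k$-point $(o_-,o_+)$ in this orbit, and let $G_\pm$ be the stabilizer of $o_\pm$. Then $G$ is connected, $Y_\pm$ is birational to $G/G_\pm$, and we obtain exactly the data above.

Identify $Y$ with $X_2$ by $y\mapsto[o_-,y,o_+]$. The faces of $[o_-,y_1,y_2,o_+]\in X_3$ are
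\[
v_{012}=\beta(y_2)^{-1}y_1,\quad v_{023}=y_2,\quad v_{013}=y_1,\quad v_{123}=\alpha(y_1)^{-1}y_2.
\]
Expressing the last two in terms of the first two gives the formula.
\end{proof}

\begin{rmk}
Suppose that $V$ is a curve. Then $\dim G=\dim Y_-+\dim Y_+\leq 2$. If $\dim G=0$, then $s$ is the identity. If $\dim G=1$, then $Y$ is birational to $G$, which is $\mathbb{G}_a$, $\mathbb{G}_m$ or an elliptic curve, and $s(x,y)$ is $(x+y,y)$ or $(x,y-x)$.

A connected two-dimensional group acting faithfully on a curve is the affine group acting on the line. Its point stabilizers are maximal subgroups, so $Y_\pm=Y$. Taking $o_-=0$ and $o_+=1$ gives
\[
s(x,y)=\left(xy,\ \frac{y(1-x)}{1-xy}\right),
\]
the substitution in the five-term relation for the dilogarithm. This is the complete list in dimension one.
\end{rmk}

\section{Birational Calabi-Yau algebras in spans}

It remains to determine the cyclic structures on a configuration object, and the surface invariants which they define.

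\subsection{Rotations}

A cyclic structure is the same as a family of birational automorphisms $t$ of the $X_n$, moving the first vertex to the last place, such that
\begin{equation}\label{eq:cyclic}
d_nt=d_0,\qquad d_{i-1}t=td_i\quad(1\leq i\leq n),\qquad t^{n+1}=\on{id}.
\end{equation}

\begin{prop}\label{prop:rotations}
Let $G$ be generically free on $Y^r$. The cyclic structures on $\Conf(G,Y)$ correspond bijectively to the central elements $c\in G(k)$, by the formula
\begin{equation}\label{eq:rotation}
t[y_0,\ldots,y_n]=[y_1,\ldots,y_n,cy_0].
\end{equation}
\end{prop}

\begin{proof}
For central $c$, formula \eqref{eq:rotation} is well defined and satisfies \eqref{eq:cyclic}.

Conversely, let $t$ be a cyclic structure, and let $n\geq r$. Since $d_nt=d_0$ and $G$ is generically free on $Y^n$, there is a unique rational map $\theta_n:Y^{n+1}\rto Y$ with
\[
t[y_0,\ldots,y_n]=[y_1,\ldots,y_n,\theta_n(y_0,\ldots,y_n)].
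\]
Uniqueness shows that $\theta_n$ is equivariant. The relation $d_{i-1}t=td_i$ gives
\[
\theta_{n+1}(y_0,\ldots,y_{n+1})=\theta_n(y_0,\ldots,\widehat{y_i},\ldots,y_{n+1})\qquad(1\leq i\leq n+1).
\]
So $\theta_{n+1}$ does not depend on any $y_i$ with $i\geq 1$, and all $\theta_n$ equal one map $\theta(y_0)$. This map is birational because $t$ is. The formula $t[y_0,\ldots,y_n]=[y_1,\ldots,y_n,\theta y_0]$ then holds for $n=r-1$ as well, since face maps are dominant.

The relation $t^{n+1}=\on{id}$ now reads $[\theta y_0,\ldots,\theta y_n]=[y_0,\ldots,y_n]$. That is, $\theta\in\Gamma$. By Proposition \ref{prop:unique}, $\theta$ is the action of a unique $c\in G(\Omega)$, and $c\in G(k)$ because $\theta$ is defined over $k$. Since $\theta$ is equivariant and the action is faithful, $c$ is central.
\end{proof}

\subsection{Surfaces}

Let $\Sigma$ be a compact oriented surface with a finite set $M$ of marked points, and let $\mathcal{T}$ be an ideal triangulation with vertex set $M$. Around each marked point, draw a small circle, or a small arc if the point lies on the boundary. Lift these curves to the tangent circle bundle of $\Sigma\setminus M$, using the normal direction which points toward the marked point.

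\begin{defn}
Let $\Loc_c(\Sigma,M)$ be the stack of $G$-local systems on this circle bundle which have monodromy $c$ around the fibers, together with a flat section of the associated $Y$-bundle along each lifted curve. For $Y=G/U$ and $c=s_G$, these are the twisted decorated local systems of \cite{FG}.
\end{defn}

Suppose that $X=\Conf(G,Y)$ has level $2$, and give it the rotation \eqref{eq:rotation}. Choose the varieties $X_1$ and $X_2$ to be rotation-invariant dense open substacks of $[Y^2/G]$ and $[Y^3/G]$, such that the face maps send $X_2$ to $X_1$. Let $X_{\mathcal{T}}$ be the scheme of labelings of the triangles of $\mathcal{T}$ by points of $X_2$ which agree along the edges.

\begin{prop}\label{prop:surfaces}
The scheme $X_{\mathcal{T}}$ is the open substack of $\Loc_c(\Sigma,M)$ on which the restriction to every triangle lies in $X_2$. The flips of $X$ are the transition maps between these open substacks.
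\end{prop}

\begin{proof}
Consider first a polygon with $n+1$ vertices. Its circle bundle retracts to a fiber, and the directions pointing toward the successive vertices go once around this fiber. Transporting the flat sections to the first vertex identifies $\Loc_c$ of the polygon with $[Y^{n+1}/G]$. If we start at the second vertex instead, the first section is carried once around the fiber, and is multiplied by $c^{\pm1}$. We orient the fibers so that the sign is positive. Then rotation is given by \eqref{eq:rotation}, and restriction to a sub-polygon forgets coordinates.

Local systems and flat sections glue. So $\Loc_c(\Sigma,M)$ is the limit of the stacks $[Y^3/G]$, one for each triangle, over the stacks $[Y^2/G]$, one for each edge. Passing to the open substacks $X_2$ and $X_1$ gives $X_{\mathcal{T}}$. A flip compares two descriptions of $[Y^4/G]$ on one quadrilateral, and so does not change the local system.
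\end{proof}

\subsection{The classification}

\begin{thm}\label{thm:cyclic}
Let $X$ be a cyclic birational 2-Segal object of level $r$ without constants. There are an algebraic group $G$, a $G$-variety $Y$ with $G$ generically free on $Y^r$, and a central element $c\in G(k)$, such that $X$ is isomorphic to $\Conf(G,Y)$ with the rotation \eqref{eq:rotation}. The triple $(G,Y,c)$ is unique up to isomorphism of $G$ and equivariant birational equivalence of $Y$, and every such triple occurs.

If $X$ has field of constants $B$, the same holds after base change to $\overline{B}$.
\end{thm}

\begin{proof}
Existence follows from Theorem \ref{thm:main}(2) and Proposition \ref{prop:rotations}. By the proof of Proposition \ref{prop:unique}, an isomorphism of configuration objects is induced by an isomorphism of data. If it commutes with the rotations, it matches the central elements, because $t$ determines $c$. Every triple occurs by Lemma \ref{lem:confSegal} and Proposition \ref{prop:rotations}. The last statement follows from Proposition \ref{prop:constants}.
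\end{proof}

By the path space criterion of \cite{Poguntke}, one of the two 3-Segal conditions says that the double path object $[n]\mapsto X_{n+2}$ is 1-Segal. Its birational form is
\begin{equation}\label{eq:3Segal}
F(aZzZ'b)=F(aZzb)\boxtimes_{F(azb)}F(azZ'b)\qquad\text{for }a<Z<z<Z'<b.
\end{equation}

\begin{cor}\label{cor:3Segal}
A cyclic birational object of level $3$ which satisfies \eqref{eq:3Segal} is 2-Segal of level $3$. If it is without constants, it is therefore of the form $X_n=Y^{n+1}/G$. In particular, its face maps extend to a functor on all injections between sets with at least three elements.
\end{cor}

\begin{proof}
Let $|A|\geq 3$, and let $x$ and $y$ lie in different gaps of $A$. Rotate so that a third gap becomes the outer one. Then we may assume that $\min A<x<z<y<\max A$ for some $z\in A$. Apply \eqref{eq:3Segal}, with this $z$, to each of the sets $A$, $Ax$, $Ay$ and $Axy$. Two applications of (F1) then give \eqref{eq:ear}. The rest follows from Theorem \ref{thm:cyclic}, since $S\mapsto k(Y^S)^G$ is functorial for all injections.
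\end{proof}

\end{document}
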